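# One Swap Is Enough: Regular Protocols and Kleene Algebra under Semi-Commutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reordering actions is a standard way to simplify proofs about concurrent programs. Many reorderings, however, are sound in one direction only: a send may be moved ahead of a receive, but not behind it. We determine for which sets of directed rules, known as *semi-commutations*, inclusion of regular languages is decidable, and for which the equational theory of Kleene algebra is decidable. Both hold exactly when the rules are symmetric and transitive.

The new case is the single rule $ab\to ba$ over two letters. For this rule, inclusion is $\Pi^0_1$-complete even with a fixed left-hand side, and Kleene algebra is undecidable and incomplete. In contrast, we show that it is decidable whether the closure of a regular language under this rule is regular. Kleene algebra proves every valid inclusion whose right-hand side has a regular closure. The proofs build on the treatment of swapping and of buffered messages in Actris 2.0.

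## 1 Introduction

Proofs about concurrent programs seldom consider every order in which actions can happen. They fix a convenient order, and argue that the others arise from it by exchanging adjacent actions. Lipton's movers [Lip75], their algebraic treatment by Cohen [Coh00], and asynchronous session subtyping [MYH09] all work this way. The exchanges usually have a direction. A process that is expected to receive and then send may send first, since the message can wait in a buffer. The opposite exchange may cause a deadlock.

The Actris 2.0 logic of Hinrichsen, Bengtson and Krebbers [HBK22] makes this exchange a proof rule. Its *subprotocol* order lets sends overtake receives, and is compatible with concatenation and recursion. Its model accounts for messages in transit by prefixing a protocol with the receives that are still owed.

In this paper we use these two ideas to answer a question from a different area: **for which directed exchange rules can finite-state behaviours be compared algorithmically?**

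### 1.1 Reasoning up to commutation

A *semi-commutation* [CL87] on a finite alphabet $\Sigma$ is an irreflexive relation $\theta\subseteq\Sigma\times\Sigma$. We write $x\sqsubseteq w$ if $w$ can be obtained from $x$ by repeatedly replacing a factor $cd$ by $dc$, where $(c,d)\in\theta$. The *closure* of a language $K$ is
$$\uparrow K=\{w \mid x\sqsubseteq w\text{ for some }x\in K\}.$$
For regular expressions $e$ and $f$ there are two natural questions:

- Is $e\le f$ *valid*, that is, does $L(e)\subseteq{\uparrow}L(f)$ hold?
- Is $e\le f$ *provable* in Kleene algebra from the hypotheses $dc\le cd$ for $(c,d)\in\theta$?

For symmetric $\theta$ the answers are known. Validity is decidable exactly when $\theta$ is transitive on distinct letters [AH89]. Provability was shown undecidable by Kuznetsov [Kuz23] and by Azevedo de Amorim et al. [AZG25]. Xu et al. [XZKW26] recently extended this to every non-transitive symmetric $\theta$.

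To our knowledge, both questions have remained open for directed rules, already in the smallest case: two letters and the *single swap* $ab\to ba$. We read $a$ as a receive and $b$ as a send. The symmetric results suggest that this case should be easy, since two fully commuting letters give only semilinear sets. Moreover, the usual route to undecidability, through universality, is closed: $\uparrow K$ contains all words if and only if $a^*b^*\subseteq K$.

### 1.2 Measuring distances with swaps

A central example of Actris 2.0 is a client that sends a whole batch of requests before reading any reply, although its protocol alternates between the two. In our notation, its correctness rests on
$$(ba)^t\sqsubseteq b^ta^t.$$
The same argument works at any fixed rate:
$$(b^\alpha a^\beta)^t\sqsubseteq b^{\alpha t}a^{\beta t}.$$

Now match a batch $b^na^m$ against the specification $b^*(b^\alpha a^\beta)^*a^*$. If the middle loop runs $t$ times, it starts $\alpha t$ letters before the turning point of the batch and ends $\beta t$ letters after it. A finite-state specification can thus reach two distant positions that are related by an affine map.

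We replace the letters by short blocks that swap in the same way, but that each carry one bit. The specification can then compare the bits at the two positions, which suffices to check a computation. We obtain the following result for the fixed expression
$$E=(abba+baab)^*\,baab\,(abbaa+baaba)^*.$$

**Theorem 1 (Undecidability).** *For the single swap, the set of expressions $F$ such that $E\le F$ is valid is $\Pi^0_1$-complete. The set of $F$ such that $E\le F$ is provable is $\Sigma^0_1$-complete. No decidable set lies between the two. In particular, Kleene algebra with $ba\le ab$ is incomplete, as is every sound recursively enumerable proof system.*

### 1.3 Pending messages and regular closures

Inclusion in $\uparrow K$ is easy to check once we have an automaton for $\uparrow K$. Whether one exists cannot be read off the individual loops of $K$. The closure of $(ab)^*$ is not regular, since it meets $b^*a^*$ in the words $b^na^n$. Yet
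$$\uparrow\big((ab)^*(1+ba^*b^*)\big)=(ab)^*\big(1+b(a+b)^*\big).$$

Following the model of Actris, we track the messages by which a behaviour runs ahead of its specification as a prefix of pending receives. We show that, when the closure is regular, a computable bound on this prefix suffices after one saturation step.

**Theorem 2 (Regular closures).** *For the single swap, it is decidable whether ${\uparrow}L(f)$ is regular. If it is, then an automaton for it can be computed, and every valid inequation $e\le f$ is provable.*

### 1.4 Contributions and outline

After recalling the necessary background (§2), we make the following contributions:

- We prove that the single swap has undecidable validity and provability problems (§3).
- We decide regularity of closures under the single swap, and prove completeness of Kleene algebra whenever the right-hand side has a regular closure (§4).
- We classify all semi-commutations by decidability of validity, decidability of provability, and completeness (§5).

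We then discuss related work (§6) and the remaining questions (§7).

## 2 Swaps and Kleene algebra

This section recalls the facts we need about Kleene algebra (§2.1) and about the order generated by the single swap (§2.2). It contains no new results.

### 2.1 Kleene algebra

We write $\vdash e\le f$ for provability from Kozen's axioms [Koz94] and the hypotheses associated with $\theta$. Note the orientation: $x\sqsubseteq w$ gives $\vdash w\le x$. We use three standard facts.

- **(K1)** If $L(e)\subseteq L(f)$, then $\vdash e\le f$ [Koz94]. We may therefore write $\vdash K\le L$ for regular languages, without naming expressions for them.
- **(K2)** Square matrices over a Kleene algebra form a Kleene algebra [Koz94]. If $\mathbf M$ is the transition matrix of an automaton, the entries of $\mathbf M^*$ denote its path languages. For vectors, $v+\mathbf MR\le R$ implies $\mathbf M^*v\le R$. Every Kleene algebra satisfies the simulation rules
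$$\frac{xy\le yz}{x^*y\le yz^*}\qquad\qquad\frac{yx\le zy}{yx^*\le z^*y}.$$
- **(K3)** Provable inequations are valid [DKPP19]. Indeed, the closed languages form a Kleene algebra that satisfies the hypotheses, in which $e$ denotes ${\uparrow}L(e)$.

Provability is recursively enumerable. So is invalidity, since each word has finitely many $\sqsubseteq$-predecessors.

### 2.2 The swap order

Until §5, the alphabet is $\{a,b\}$ and the only rule is $ab\to ba$. The *Parikh vector* of $x$ is $(|x|_a,|x|_b)$. We write $x[t]$ for the number of $b$'s among the first $t$ letters of $x$. The *lag* of $x$ behind $w$ at time $t$ is $w[t]-x[t]$.

**Lemma 3.**

1. *$x\sqsubseteq w$ if and only if $x$ and $w$ have the same Parikh vector and the lag is never negative.*
2. *If $x$ and $w$ have the same Parikh vector, then $xx'\sqsubseteq ww'$ if and only if $x\sqsubseteq w$ and $x'\sqsubseteq w'$.*
3. *If $w$ has Parikh vector $(i,j)$, then $a^ib^j\sqsubseteq w\sqsubseteq b^ja^i$. Moreover, $aw\sqsubseteq wa$.*

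*Proof.* A swap increases one value $x[t]$ and leaves the others unchanged, which gives one direction of (1).

For the other, suppose $x\ne w$. At the first difference, $x$ has an $a$ and $w$ has a $b$. The next $b$ of $x$ is preceded by an $a$, and the lag between these two letters is positive. Swapping them keeps all lags non-negative and decreases their sum. We conclude by induction on that sum.

Items (2) and (3) follow from (1). ∎

## 3 Undecidability of the single swap

We first show how a batch can carry data (§3.1). We then describe counter machines by affine rules (§3.2), and write a specification that accepts the batches that violate these rules (§3.3). Finally, we prove Theorem 1 (§3.4).

### 3.1 Batches and probes

We use the following blocks:
$$U_0=abba,\qquad U_1=baab,\qquad U=aabb,$$
$$V_0=U_0a,\qquad V_1=U_1a,\qquad V=Ua.$$
Lemma 3 gives their relevant properties:

- **(B1)** The three $U$-blocks have Parikh vector $(2,2)$, and the three $V$-blocks have Parikh vector $(3,2)$. These vectors are linearly independent.
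- **(B2)** $U_0$ and $U_1$ are incomparable, since their prefixes contain $0,1,2,2$ and $1,1,1,2$ letters $b$, respectively. Hence $V_0$ and $V_1$ are incomparable too.
- **(B3)** $U\sqsubseteq U_c$ and $V\sqsubseteq V_c$ for $c\in\{0,1\}$.
- **(B4)** $VU=UaU\sqsubseteq UUa=UV$.

By (B3), the blocks $U$ and $V$ act as wildcards. By (B4), $U$ overtakes $V$ just as a send overtakes a receive.

Let $X=U_0+U_1$ and $Y=V_0+V_1$, so that $E=X^*U_1Y^*$. A *batch* is a word
$$w=U_{p_{n-1}}\cdots U_{p_1}U_{p_0}\;V_{q_0}V_{q_1}\cdots V_{q_{m-1}}.$$
Both halves are indexed from the turning point. The batch represents the finite sets
$$P=\{i<n\mid p_i=1\},\qquad Q=\{j<m\mid q_j=1\}.$$
The words of $E$ are the batches with $0\in P$.

A *probe* is a word $x\mu y$, where $x\in L(X^l)$, $y\in L(Y^{l'})$, and $\mu$ is a product of $i$ blocks $U$ and $j$ blocks $V$ in any order.

**Lemma 4 (Probing).** *We have $x\mu y\sqsubseteq w$ if and only if $l+i=n$, $j+l'=m$, the word $x$ consists of the first $l$ blocks of $w$, and $y$ consists of the last $l'$ blocks of $w$.*

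*Proof.* Suppose $x\mu y\sqsubseteq w$. The Parikh vectors agree, so (B1) gives the two equations. By Lemma 3(2), each block of $x$ and of $y$ lies below the corresponding block of $w$. By (B2) it equals that block.

Conversely, (B4) gives $\mu\sqsubseteq U^iV^j$, and (B3) shows that $U^iV^j$ lies below the remaining middle part of $w$. ∎

A probe therefore reads $p_i$ in the last block of $x$, and $q_j$ in the first block of $y$. If $y$ is empty, it checks that $m=j$ instead. If $x$ is empty, it checks that $n=i$.

### 3.2 Counter machines as affine rules

Consider a deterministic two-counter machine with states $0,\dots,k-1$, started in state $0$ with both counters zero. It has two halting states: an accepting state and a rejecting state $r$. Every other state either increments a counter, or tests a counter and decrements it if it is positive.

Following Minsky [Min67] and Conway [Con72], we encode the configuration $(q,c_1,c_2)$ by the number
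$$q+k(2^{c_1}3^{c_2}-1).$$
Let $\pi\in\{2,3\}$ be the prime of the counter used in state $q$, and let $q'$ be the successor state in the relevant branch. Each instruction is described by the following maps, for $t\in\mathbb N$:

| Step | From | To |
|---|---|---|
| increment | $q+kt$ | $q'+k(\pi-1)+k\pi t$ |
| decrement | $q+k(\pi-1)+k\pi t$ | $q'+kt$ |
| zero, for each $0\le\rho<\pi-1$ | $q+k\rho+k\pi t$ | $q'+k\rho+k\pi t$ |

We thus obtain finitely many *rules* $(i,\alpha,j,\beta)$, each mapping $i+\alpha t$ to $j+\beta t$. Every number has at most one image. The orbit $O$ of $0$ consists of the codes of the configurations in the run of the machine. We call the numbers $r+kt$ *rejecting*.

### 3.3 The specification

Let $F$ be the sum of the following expressions, where the first two are included once for each rule $(i,\alpha,j,\beta)$:
$$
\begin{aligned}
F_1&=X^*U_1\cdot U^iV^j(U^\alpha V^\beta)^*\cdot V_0Y^*\\
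F_2&=X^*U_1\cdot U^i(1+V)^j\big(U^\alpha(1+V)^\beta\big)^*\\
F_3&=X^*U_0\cdot(UV)^*\cdot V_1Y^*\\
F_4&=\big((1+U)V\big)^*\cdot V_1Y^*\\
F_5&=X^*U_1\cdot U^r(U^k)^*\cdot Y^*
\end{aligned}
$$

**Lemma 5.** *A batch lies in ${\uparrow}L(F)$ if and only if it has one of the following defects:*

1. *for some rule and some $t$, we have $i+\alpha t\in P$ and $j+\beta t\notin Q$;*
2. *some $t\in Q$ is not in $P$;*
3. *$P$ contains a rejecting number.*

*Proof.* Every word of $F$ is a probe. Let $t$ be the number of iterations of the loop over wildcards. By Lemma 4, the summands match the batch under exactly these conditions:

| Summand | Condition |
|---|---|
| $F_1$ | $i+\alpha t\in P$, $\;j+\beta t<m$, and $q_{j+\beta t}=0$ |
| $F_2$ | $i+\alpha t\in P$ and $m\le j+\beta t$ |
| $F_3$ | $t\in Q$, $\;t<n$, and $p_t=0$ |
| $F_4$ | $t\in Q$ and $n\le t$ |
| $F_5$ | $r+kt\in P$ |

The first two rows give defect (1), the next two give (2), and the last gives (3). ∎

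### 3.4 Proof of Theorem 1

**Lemma 6.** *If the machine accepts, then $E\le F$ is invalid. If it rejects, then $E\le F$ is provable.*

*Proof.* Suppose the machine accepts. Then $O$ is finite, is closed under the rules, and contains no rejecting number. A batch with $P=Q=O$ belongs to $L(E)$ and has no defect.

Suppose the machine rejects. Then $O$ is finite and contains a rejecting number. Every batch with $0\in P$ has a defect that involves only numbers in $O$. Otherwise, following the run, we would find each code in $P$, its successor in $Q$, and hence its successor in $P$, until we reached a rejecting number in $P$.

Choose $B>\max O$, and unfold the stars of $E$:
$$X^*=\sum_{l<B}X^l+X^*X^B,\qquad Y^*=\sum_{l<B}Y^l+Y^BY^*.$$
By distributivity, $E$ is provably a finite sum of terms $\xi w\eta$ such that:

- $w$ is a batch with $0\in P$;
- $\xi=1$, or $\xi=X^*$ and $n=B+1$;
- $\eta=1$, or $\eta=Y^*$ and $m=B$.

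Fix such a term, and a defect of $w$ that involves only numbers in $O$. The defect gives a probe $z\sqsubseteq w$ in some summand $S$ of $F$.

The only summands that do not end in $Y^*$ have the form $F_2$. In that case $m\le j+\beta t<B$, so $\eta=1$. The only summand that does not start with $X^*$ is $F_4$. In that case $n\le t<B$, so $\xi=1$. In all cases, therefore, $L(\xi z\eta)\subseteq L(S)$.

From $\vdash w\le z$ and (K1) we obtain
$$\vdash\xi w\eta\le\xi z\eta\le F.$$
Summing over the terms gives $\vdash E\le F$. ∎

*Proof of Theorem 1.* For $c\in\{0,1\}$, let $A_c$ be the set of indices $u$ with $\varphi_u(u)=c$. These sets are effectively inseparable. Hence no decidable set separates them, and every recursively enumerable set that contains one and is disjoint from the other is $\Sigma^0_1$-complete [Rog67].

From $u$ we compute a two-counter machine that accepts if $u\in A_0$ and rejects if $u\in A_1$ [Min67]. Let $F^{(u)}$ be its specification. By Lemma 6 and (K3):

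- the set of $u$ for which $E\le F^{(u)}$ is provable contains $A_1$ and is disjoint from $A_0$;
- the set of $u$ for which $E\le F^{(u)}$ is invalid contains $A_0$ and is disjoint from $A_1$.

Both sets are recursively enumerable, so both are $\Sigma^0_1$-complete. A decidable set between provability and validity would separate $A_0$ from $A_1$. Finally, a $\Pi^0_1$-complete set is not recursively enumerable, which gives incompleteness. ∎

## 4 Regular closures

We give two operations that enlarge a regular language without leaving its closure. The first accounts for boundedly many pending messages (§4.1). The second accounts for loops that only receive or only send (§4.2). We then show that they exhaust the closure whenever it is regular (§4.3), and derive Theorem 2 (§4.4).

### 4.1 Boundedly many pending messages

Let $\mathrm{lag}_D(L)$ be the set of words $w$ for which some $x\in L$ satisfies $x\sqsubseteq w$ with lag at most $D$ at all times. If the lag is $g$, then $w$ has performed $g$ sends early and owes $g$ receives. We record these as the prefixes $b^g$ and $a^g$.

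**Lemma 7.** *If $L$ is regular, then $\mathrm{lag}_D(L)$ is effectively regular, and $\vdash\mathrm{lag}_D(L)\le L$.*

*Proof.* Take an automaton for $L$, and pair its states with numbers $0\le g\le D$. Each transition $q\xrightarrow{d}q'$ and each letter $c$ give an edge from $(q,g)$ to $(q',g')$, provided that $g'$, as given in the table below, lies in $[0,D]$. Initial and final states have $g=0$.

Labelling each edge by $c$ gives an automaton for $\mathrm{lag}_D(L)$. Labelling it by $d$ gives an automaton for a subset of $L$. We also use an intermediate label $\mu$:

| $c$ | $d$ | $g'$ | $\mu$ |
|---|---|---|---|
| $a$ | $a$ | $g$ | $a$ |
| $b$ | $b$ | $g$ | $b$ |
| $b$ | $a$ | $g+1$ | $ba$ |
| $a$ | $b$ | $g-1$ | $1$ |

In each row, $ba\le ab$ proves
$$c\,a^{g'}\le a^g\mu\qquad\text{and}\qquad b^g\mu\le d\,b^{g'}.$$
Let $\mathbf C$, $\mathbf M$ and $\mathbf D$ be the transition matrices for the labels $c$, $\mu$ and $d$. Let $\mathbf A$ and $\mathbf B$ be diagonal, with entries $a^g$ and $b^g$ at $(q,g)$. The inequations above give $\mathbf{CA}\le\mathbf{AM}$ and $\mathbf{BM}\le\mathbf{DB}$. By (K2),
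$$\mathbf C^*\mathbf A\le\mathbf A\mathbf M^*\qquad\text{and}\qquad\mathbf B\mathbf M^*\le\mathbf D^*\mathbf B.$$
At entries between states with $g=0$, this reads $\mathbf C^*\le\mathbf M^*\le\mathbf D^*$. We sum over the initial and final states and apply (K1). ∎

### 4.2 Saturating pure loops

Fix a nondeterministic automaton $\mathcal A$ for $K$, with $n\ge1$ states and no empty transitions, and let $p=n!$. A state is *receiving* if it has a loop labelled $a^p$, and *sending* if it has a loop labelled $b^p$. Every path labelled $a^n$ contains a cycle whose length divides $p$, so it visits a receiving state. Likewise, every path labelled $b^n$ visits a sending state.

Let $Z$ be the regular language of words in which both letter counts are multiples of $p$. Write $K_{\to q}$, $K_{q\to q'}$ and $K_{q'\to}$ for the languages of paths from an initial state to $q$, from $q$ to $q'$, and from $q'$ to a final state. We define
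$$K^\circ=K\;\cup\bigcup_{q\text{ receiving},\ q'\text{ sending}}K_{\to q}\,K_{q\to q'}\,Z\,K_{q'\to}.$$

**Lemma 8.** $\vdash K^\circ\le K$.

*Proof.* Every expression $h$ satisfies $\vdash ha\le ah$. This follows by induction on $h$, using the first simulation rule for stars. The second simulation rule then gives
$$\vdash h\,(a^p)^*\le(a^p)^*\,h.\tag{1}$$

For $0\le i,j<p$, let $R_{i,j}=a^i(a^p)^*b^j(b^p)^*$. With indices taken modulo $p$, we have
$$1\le R_{0,0},\qquad aR_{i-1,j}\le R_{i,j},\qquad bR_{i,j-1}\le R_{i,j},$$
where the last inequation uses $ba\le ab$ and (1). Applying (K2) to the automaton that counts both letters modulo $p$ gives $\vdash Z\le(a^p)^*(b^p)^*$. Using (1) once more,
$$\vdash K_{\to q}\,K_{q\to q'}\,Z\,K_{q'\to}\;\le\;K_{\to q}\,(a^p)^*\,K_{q\to q'}\,(b^p)^*\,K_{q'\to}.$$
The language on the right is contained in $K$, so (K1) applies. ∎

### 4.3 A computable bound on the lag

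Let $N=np^2$ and $\widehat K=\mathrm{lag}_{5N}(K^\circ)$. By Lemmas 7 and 8 and (K3), we have $K\subseteq\widehat K\subseteq{\uparrow}K$.

**Lemma 9.** *If $\uparrow K$ is regular, then ${\uparrow}K=\widehat K$.*

The proof pumps in an automaton for $\uparrow K$, whose size we do not know. It uses that automaton only to find a suitable run of $\mathcal A$. That run is then shortened to a size that depends on $\mathcal A$ alone.

*Proof.* Let $\mathcal A'$ be the product of $\mathcal A$ with counters modulo $p$ for both letters. It has $N$ states. Paths between the same two states of $\mathcal A'$ have congruent Parikh vectors modulo $p$.

Let $x\in K$ and $x\sqsubseteq w$. If the lag never exceeds $5N$, then $w\in\widehat K$. So assume that it does.

**Step 1: Locating the large lag.** Write $x=x_1m_1m_2x_3$, where:

- $x_1$ ends at the first time at which the lag is $2N$;
- $m_1$ ends at a time at which the lag is $5N$;
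- $m_2$ ends at the last time at which the lag is $2N$.

The lag changes by at most one per letter. It can rise only at an $a$ of $x$, and fall only at a $b$ of $x$. Hence $|m_1|_a\ge3N$ and $|m_2|_b\ge3N$.

**Step 2: Finding pure loops.** Let $T$ be the size of a deterministic automaton for $\uparrow K$. On an accepting run of $\mathcal A'$ on $x$, the factor $m_1$ contains a cycle with an $a$, and $m_2$ contains a cycle with a $b$. We repeat these cycles and apply Lemma 3(3) to the two resulting factors. This yields
$$\hat w=x_1\,b^ha^k\,b^la^{h'}\,x_3\in{\uparrow}K\qquad\text{with }k,l\ge T.$$
Adding multiples of $p\cdot T!$ to $k$ and $l$ preserves membership in $\uparrow K$. We may thus assume that
$$k,l\ge(H+1)(n+1),\qquad\text{where }H=|x_1|+h+h'+|x_3|.$$
Throughout, the Parikh vector of $\hat w$ stays congruent to that of $w$ modulo $p$.

Choose $\hat x\in K$ with $\hat x\sqsubseteq\hat w$. Cut both words at the position where the factor $a^k$ of $\hat w$ ends. By Lemma 3(1), the left part of $\hat x$ has at most $H$ letters $b$, and the right part has at most $H$ letters $a$.

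It follows that $\hat x$ contains a factor $a^n$ and a later factor $b^n$, both outside its first $|x_1|$ and last $|x_3|$ letters. Fix an accepting run of $\mathcal A'$ on $\hat x$. Between these two ends, its $\mathcal A$-component visits a receiving state and then a sending state.

**Step 3: Keeping the two ends.** For $t\le|x_1|$ we have $\hat x[t]\le x[t]\le w[t]$. On this interval, the difference $w[t]-\hat x[t]$ is therefore non-negative. It starts at $0$ and ends at $2N$ or more. Let $y$ be the shortest prefix of $\hat x$ at which it equals $2N$.

Then $|y|\le|x_1|$ and $|y|_b\le|x_1|_b$. We also have $|y|_a\le|x_1|_a$, because each of $y$ and $x_1$ has exactly $2N$ more letters $a$ than the prefix of $w$ of the same length.

Reversing words and exchanging $a$ with $b$ preserves both $\sqsubseteq$ and lags. By this symmetry we obtain a suffix $y'$ of $\hat x$ whose Parikh vector is at most that of $x_3$. When $y'$ is aligned with the end of $w$, its lag starts at $2N$ and stays in $[0,2N]$.

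**Step 4: Replacing the middle.** The visits from Step 2 divide the run between $y$ and $y'$ into three segments. Remove cycles of $\mathcal A'$ from these segments, so that their labels $s_1,s_2,s_3$ each have length less than $N$. By the definition of $K^\circ$,
$$x^\circ=y\,s_1s_2\,z\,s_3\,y'\in K^\circ\qquad\text{for every }z\in Z.$$

Let $(i,j)$ be the Parikh vector of $w$ minus that of $ys_1s_2s_3y'$. Both components are non-negative by Steps 1 and 3. Both are multiples of $p$, since $ys_1s_2s_3y'$ and $\hat x$ connect the same states of $\mathcal A'$. So every word $z$ with Parikh vector $(i,j)$ lies in $Z$, and gives $x^\circ$ the same Parikh vector as $w$.

Outside $z$, the lag of $x^\circ$ behind $w$ lies in $[0,4N]$. Let $z$ occupy the times from $\tau$ to $\tau'$, and let $\beta$ and $\beta'=\beta+j$ be the values of $x^\circ[\tau]$ and $x^\circ[\tau']$. We choose $z$ by setting
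$$x^\circ[t]=\min\big(w[t],\ \beta+t-\tau,\ \beta'\big)\qquad(\tau\le t\le\tau').$$
This function has increments $0$ or $1$. It goes from $\beta$ to $\beta'$, because the lags at $\tau$ and $\tau'$ are non-negative and $j\le\tau'-\tau$. Hence it defines a word with Parikh vector $(i,j)$.

The lag at time $t$ is
$$\max\big(0,\ w[t]-\beta-(t-\tau),\ w[t]-\beta'\big).$$
The second term is at most the lag at $\tau$, and the third is at most the lag at $\tau'$. Thus $x^\circ\sqsubseteq w$ with lag at most $4N$, and $w\in\widehat K$. ∎

### 4.4 Proof of Theorem 2

Let $K=L(f)$, and compute $\widehat K$. If $\uparrow K$ is regular, then $\widehat K={\uparrow}K$ by Lemma 9, so $\widehat K$ is closed under the swap. Conversely, if $\widehat K$ is closed under the swap, then $K\subseteq\widehat K\subseteq{\uparrow}K$ forces $\widehat K={\uparrow}K$, which is then regular.

Closure under the swap is decidable. For each state of the minimal deterministic automaton of $\widehat K$, we check that the language accepted after reading $ab$ is included in the language accepted after reading $ba$.

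Finally, suppose that $\uparrow K$ is regular and $e\le f$ is valid. Then $L(e)\subseteq\widehat K$, so (K1) and Lemmas 7 and 8 give
$$\vdash e\le\widehat K\le K^\circ\le f.\qquad∎$$

## 5 The classification

We now return to arbitrary alphabets, and show that a single directed rule determines the outcome whatever the other rules are.

**Theorem 10 (Classification).** *For every semi-commutation $\theta$ on a finite alphabet, the following are equivalent:*

1. *$\theta$ together with the identity is an equivalence relation.*
2. *Validity of $e\le f$ is decidable.*
3. *Equality of ${\uparrow}L(e)$ and ${\uparrow}L(f)$ is decidable.*
4. *Provability of $e\le f$ is decidable.*
5. *Every valid inequation is provable.*

Only the asymmetric case is new. For the symmetric cases we refer to [AH89, XZKW26], and include short arguments to keep the theorem self-contained.

*Proof.* Items (2) and (3) are equivalent, since $e\le f$ is valid exactly when $e+f$ and $f$ have the same closure. Item (5) implies (2) and (4), since both provability and invalidity are recursively enumerable. It remains to refute (2) and (4) when (1) fails, and to derive (5) from (1).

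**Asymmetric rules.** Suppose $(a,b)\in\theta$ and $(b,a)\notin\theta$. Rewriting introduces no new letters, so on $\{a,b\}^*$ the order is that of the single swap. Additional hypotheses preserve derivations. Lemma 6 therefore holds for $\theta$, and the proof of Theorem 1 refutes (2) and (4).

**Symmetric, non-transitive rules.** Here there are letters $c_0,c_1$ that both commute with a letter $d$, but not with each other. In §3, use instead
$$U_i=c_id,\qquad V_i=c_i,\qquad U=U_0+U_1,\qquad V=V_0+V_1.$$
Two words over these letters are related exactly when they have the same number of $d$'s and the same projection on $\{c_0,c_1\}$. Hence some word of a probe $x\mu y$ is related to a batch exactly under the conditions of Lemma 4. The rest of §3 is unchanged.

**Symmetric, transitive rules.** Let $\Sigma_1,\dots,\Sigma_k$ be the classes, and take automata for $e$ and $f$. For each class and each pair of states, consider the language of non-empty words over that class that lead from the first state to the second.

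The Parikh images of these languages are semilinear, and semilinear sets are closed under Boolean operations [GS66]. For each $i$, we can therefore partition the non-zero vectors of $\mathbb N^{\Sigma_i}$ into finitely many non-empty semilinear sets, such that each image is a union of parts. Choose expressions $t_{ij}$ with these parts as their Parikh images.

Expressions over one class provably commute, and commutative Kleene algebra proves all equalities of Parikh images [Con71, Bru19]. Each of the languages above is thus provably a sum of expressions $t_{ij}$.

Now split words into maximal factors over a single class. By (K1), $e$ and $f$ are provably equal to the results of substituting $t_{ij}$ for fresh letters $x_{ij}$ in expressions $e'$ and $f'$, in whose words adjacent letters have different first indices. A word is determined up to commutation by the sequence of Parikh vectors of its maximal factors. So validity of $e\le f$ implies $L(e')\subseteq L(f')$. We conclude by (K1) and substitution. ∎

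## 6 Related work

We discuss trace theory (§6.1), Kleene algebra with hypotheses (§6.2), and asynchronous subtyping (§6.3).

### 6.1 Traces and semi-commutations

Aalbersberg and Hoogeboom [AH89] classified inclusion for symmetric rules. The undecidable side goes back to Ibarra [Iba78], who needs two non-commuting letters to hold data and a third to count. Like that work, we describe the faulty computations and use a letter count to compare positions. With a single swap there is no separate data alphabet. We obtain one from incomparable blocks, and use the two halves of a batch for counting.

Sakarovitch [Sak92] showed that, for symmetric rules, regularity of the closure is decidable under the same transitivity condition as inclusion. Theorems 1 and 2 show that these two problems separate for directed rules.

Clerbout and Latteux [CL87] gave a sufficient condition for regularity of closures. For the single swap it excludes loops that contain both letters, so it does not cover the example in §1.3. Bouajjani et al. [BMT07] identified a class of regular languages that is effectively closed under all semi-commutations. Muscholl and Peled [MP99] obtained undecidability results for the larger reordering systems that arise from message sequence graphs.

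### 6.2 Kleene algebra with hypotheses

Kuznetsov [Kuz23], Azevedo de Amorim et al. [AZG25], and Xu et al. [XZKW26] treat symmetric hypotheses. We take from this line of work the use of recursive inseparability to reach finitary provability. Theorem 10 extends its classification to all directed hypotheses, and Theorem 1 reduces the undecidable instance to one inequation between words of length two.

Doumane et al. [DKPP19] developed the closure semantics for general hypotheses. Completeness is commonly proved by a *reduction*, which maps an expression to a provably equal expression for its closure [PRW24]. Chung and Kappé [CK26] construct reductions that may be partial. For $ba\le ab$, the map $K\mapsto\widehat K$ is such a reduction. Its domain is decidable, and is as large as possible because it consists of all languages with a regular closure.

### 6.3 Asynchronous subtyping and Actris

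The swap rule comes from asynchronous session subtyping [MYH09]. From Actris 2.0 [HBK22] we use the batching derivation for its mapper client, which underlies Lemma 4, and the representation of buffers by protocol prefixes, which underlies Lemma 7.

Asynchronous session subtyping is undecidable [BCZ17, LY17], but becomes decidable when the types have no input choices or no output choices [BCZ18]. Those results concern a simulation relation in which choices are communicated by message labels. Ours concern inclusion of complete histories, with no labels but with nondeterministic specifications. We make no claim about the decidability of the subprotocol relation of Actris itself.

## 7 Conclusion and future work

We have classified the semi-commutations for which inclusion of regular languages, and provability in Kleene algebra, are decidable. One directed rule makes both undecidable. For that rule alone, the specifications with a regular closure can nevertheless be recognised, and Kleene algebra is complete for them.

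**Regularity over larger alphabets.** We have not classified the regularity problem for all semi-commutations. A natural next case has one receive letter and two non-commuting send letters. The proof of Lemma 9 does not apply there, since removing a cycle would change the sequence of messages sent.

**Complexity.** The bound $5n(n!)^2$ on the lag was chosen for simplicity. We do not know the complexity of deciding regularity, or the optimal size of an automaton for a regular closure.
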